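\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

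\title{Logarithmic growth in the weighted Erd\H{o}s discrepancy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frantzikinakis showed that Erd\H{o}s discrepancy sums remain unbounded when they are weighted by a non-linear irrational polynomial phase or by random signs. We prove that they reach a power of $\log N$, for every sequence of $N$ unit vectors. For weights such as $e(k^2\sqrt2)$ the lower bound is $(\log N)^{1/2-o(1)}$. For independent random weights it is $(\log N)^{1-o(1)}$, which has the exponent conjectured by Erd\H{o}s for the unweighted problem. We also find exactly how sparse a random set can be while keeping the sums unbounded, which answers a question of Frantzikinakis. The growth estimates avoid the usual reduction to multiplicative functions, and come from norm bounds for a weighted divisibility matrix.
\end{abstract}

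\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Erd\H{o}s asked whether a sequence of signs can have bounded sums on all progressions $d,2d,\ldots,nd$. Tao \cite{T} proved that it cannot, and that the same holds for unit vectors in a Hilbert space. The main remaining question is how fast the sums must grow. We study it in the weighted setting introduced by Frantzikinakis \cite{F}. Below, $\U$ is the closed unit disc and $\S$ is the unit circle.

\begin{definition}
For $w\colon\N\to\U$ and $N\in\N$, let
$$
D_w(N):=\inf_a\ \max_{dn\le N}\ \Big\Vert\sum_{k=1}^n w(k)\,a(dk)\Big\Vert ,
$$
where $a(1),\ldots,a(N)$ range over unit vectors in a complex Hilbert space. As in \cite{F}, we call $w$ a \emph{good weight} if the sums $\sum_{k\le n}w(k)\,a(dk)$, $d,n\in\N$, are unbounded for every $a\colon\N\to\S$.
\end{definition}

For $w=1$, the classical examples built from the non-principal character modulo $3$ have discrepancy $O(\log N)$ for signs and $O(\sqrt{\log N})$ for vectors (see \cite{T}). Erd\H{o}s \cite{E} conjectured that the first rate is optimal. McNamara's quantitative form of Tao's theorem \cite{Mc} gives a small power of an iterated logarithm. One obstacle is the first step of Tao's proof, the reduction to multiplicative functions. It uses differences $d$ that are exponentially large in terms of the length $n$, and so it loses a logarithm however well the multiplicative problem is understood.

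The same reduction is used in \cite{F} to prove that $e(k^l\alpha)$, with $l\ge2$ and $\alpha$ irrational, and random signs are good weights. No rate is given there. We bypass the reduction and prove that for both kinds of weight $D_w(N)$ is at least a power of $\log N$. To our knowledge these are the first bounds of this strength for arbitrary sequences, for polynomial, random or constant weights. We do not obtain such a bound for $w=1$, and we do not settle Erd\H{o}s's conjecture.

\subsection{Results for structured weights}

\begin{theorem}\label{T:poly}
Let $P\in\R[t]$ have degree at least $2$ and irrational leading coefficient $\alpha$. Let $\phi\colon\T\to\U$ have bounded variation and not be constant almost everywhere, and put $w(k):=\phi(P(k))$. Then for every $\eps>0$ we have
$$
D_w(N)\ge(\log N)^{1/2-\eps}
$$
for infinitely many $N$. If $\alpha$ is not a Liouville number, this holds for all large $N$.
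\end{theorem}

\begin{remarks}
$\bullet$ This is a quantitative form of \cite[Corollary~1.5]{F} for functions of bounded variation. The condition $\int\phi=0$ imposed there is not needed (compare \cite[Problem~2]{F}).

$\bullet$ The degree assumption is necessary, since $e(k\alpha)$ has bounded partial sums.
\end{remarks}

Taking $\phi$ to be the indicator function of an interval, we get explicit sets of density close to $1$ on which the discrepancy is large.

\begin{corollary}
Let $0<\delta<1$ and $S:=\{k\in\N\colon\{k^2\sqrt2\}>\delta\}$. Then for all unit vectors $a(1),\ldots,a(N)$ we have
$$
\max_{dn\le N}\Big\Vert\sum_{k\in S,\ k\le n}a(dk)\Big\Vert\ge(\log N)^{1/2-o(1)}.
$$
\end{corollary}

\subsection{Results for random weights}

\begin{theorem}\label{T:random}
Let $X=(X_k)_{k\in\N}$ be independent random variables with values in $\U$ and $\inf_k\operatorname{Var}(X_k)>0$. Then almost surely
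$$
D_X(N)\ge(\log N)^{1-o(1)}\qquad\text{as } N\to\infty .
$$
\end{theorem}

The variables need not have mean zero. So if each index $k$ is deleted independently with an arbitrarily small fixed probability, then Erd\H{o}s's conjectured bound holds up to the $o(1)$ in the exponent. It even holds for vectors, although $D_1(N)\ll\sqrt{\log N}$.

Under a weak form of Cram\'er's conjecture, a power of $\log N$ is the true order of growth.

\begin{proposition}\label{P:upper}
Suppose that for some $A\ge1$ and all large $x$ there is a prime in $(x,x+(\log x)^A]$. If the $X_k$ are independent uniform signs, then almost surely $D_X(N)\ll(\log N)^{A+1}$.
\end{proposition}

We turn to sparse weights. In \cite[Theorem~1.8]{F}, random sets with decreasing probabilities $\rho_k$ are shown to be good when $\sum_k\rho_k^l=\infty$ for every $l$, and \cite[Problem~4]{F} asks about $\rho_k=k^{-a}$ with $a\in(0,1]$. We settle all monotone sequences. Put
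$$
\Lambda(x):=\sqrt{\log x\,\log\log x}.
$$

\begin{theorem}\label{T:threshold}
Let $(\rho_k)$ be a non-increasing sequence in $[0,1]$, and let $X_k\in\{0,1\}$ be independent with $\P(X_k=1)=\rho_k$. If
\begin{equation}\label{E:threshold}
\limsup_{k\to\infty}\frac{\log(k\rho_k)}{\Lambda(k)}=+\infty,
\end{equation}
then $X$ is almost surely a good weight. If \eqref{E:threshold} fails, then almost surely there is a completely multiplicative $f\colon\N\to\{-1,1\}$ for which $\sum_{k\le n}X_kf(k)$ is bounded, so $X$ is not good.
\end{theorem}

In particular, the answer to \cite[Problem~4]{F} is yes for $a<1$ and no for $a=1$.

\subsection{Proof strategy}
We choose a random difference $d$, biased towards integers with many prime factors, and a random block of $H$ consecutive indices. We then show that the weighted sum over this block has mean square $\gg H$.

The off-diagonal terms form a quadratic form in the values $a(m)$. Its matrix links $m$ to $m+hd$ whenever $d\mid m$. Because of the bias, a typical $m$ lies on very many progressions, and we prove that the matrix has small norm. This is a statement about the weight alone, so no structure of $a$ is needed. Indices with few prime factors must be discarded first, and their density is what limits $H$.

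For random weights the norm is bounded by matrix concentration, as in lower bounds for two-query locally decodable codes (see \cite{KW} for the original bound). For polynomial weights we count closed walks. After averaging over the starting point, only walks whose differences satisfy an exact relation $\sum_i\pm d_i^{-g}=0$ survive. Looking at denominators shows that such walks have very few choices at a positive proportion of their steps.

The trace method for divisibility graphs is due to Helfgott and Radziwi\l\l{} \cite{HR}, and Pilatte \cite{Pi} extended it to composite differences. Raising the degree by using integers with many prime factors is an idea from OpenAI's work \cite{O1,O2}. So is saving on the steps at which a prime returns, in either direction of time; see the account by Lichtman \cite{Li}. In \cite{Li} integers with few prime factors are discarded in a similar way, and the same limit $\exp((\log N)^{1/2})$ on the primes appears. These papers concern correlations of arithmetic functions, and we use no theorem from them. Here the relation between reciprocals replaces their centring and minor arc arguments, which makes the count short.

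The proof of Theorem~\ref{T:threshold} is separate. It combines a net argument, as in \cite[Section~5.1]{F}, with counts of smooth numbers. The scale $\Lambda$ is familiar from Pomerance's work on multiplicative independence of random integers \cite{Po}.

\subsection{Some open problems}

\begin{problem}
Is $D_w(N)\ge(\log N)^{1-o(1)}$ for $w(k)=e(k^2\sqrt2)$?
\end{problem}

Our exponent is $1/2$ because the least common multiple of the differences along a walk has to stay below $N$.

\begin{problem}
Does every sequence of $N$ signs have unweighted discrepancy at least $(\log N)^c$, for some absolute $c>0$?
\end{problem}

For $w=1$ there are no phases, and Dirichlet characters prevent the matrix from having small norm.

\subsection{Notation}
We write $[N]:=\{1,\ldots,N\}$, $\T:=\R/\Z$ and $e(t):=e^{2\pi it}$, and $\norm{t}_\T$ is the distance from $t$ to $\Z$. The letter $p$ denotes a prime. An integer is $y$-smooth if it has no prime factor above $y$. Matrix norms are operator norms on $\ell^2$. Implied constants and $o(1)$ terms may depend on the weight and on fixed parameters, but never on the sequence $a$.

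\section{Reduction to correlation estimates}

\subsection{A random progression}
Fix $0<\eps<1/10$ and $\theta\in\{\frac12-3\eps,\,1-3\eps\}$. Let $N$ be large, and put $L:=\log N$ and
\begin{gather*}
y_0:=\exp((\log L)^2),\qquad Y:=\exp(L^\theta),\qquad \lambda:=L^{\eps},\\
K:=\lfloor L^{2\eps}\rfloor,\qquad J:=\lceil100/\eps\rceil,\qquad H:=\lfloor L^{2\theta-2\eps}\rfloor .
\end{gather*}
Thus $\lambda^J\ge L^{100}$, $H\le L^2<y_0$ and $Y^K=N^{o(1)}$. Let $\CP$ be the set of primes in $(y_0,Y]$. By Mertens' theorem,
$$
V:=\sum_{p\in\CP}\frac1p=(\theta+o(1))\log L .
$$
Let $M(m)$ be the product of the primes of $\CP$ that divide $m$, and let $\omega(m)$ be their number. For $d\mid M(m)$ put
$$
\nu(m):=(1+\lambda)^{\omega(m)},\qquad \pi(m,d):=\frac{\lambda^{\omega(d)}}{\nu(m)},\qquad\text{so that}\quad\sum_{d\mid M(m)}\pi(m,d)=1 .
$$

Let $\CD$ be the set of products of at most $K$ distinct primes of $\CP$. We choose a random pair $(\bd,\bk)$ by giving probability $\lambda^{\omega(d)}/Z$ to each $(d,k)$ with $d\in\CD$ and $1\le k\le N/2d$, where $Z$ is the normalising constant. Given $\bd$, the index $\bk$ is uniform on an interval of length $N^{1-o(1)}$. Hence
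\begin{equation}\label{E:shift}
(\bd,\bk+h)\text{ and }(\bd,\bk)\text{ are within } N^{-1/2}\text{ in total variation, for } h\in[H].
\end{equation}

Put $\Pi:=\prod_{p\in\CP}(1+\lambda/p)$. Since $\lambda V=o(K)$, we have $\sum_{r>K}(\lambda V)^r/r!=o(1)$, and so $Z=(\frac12+o(1))N\Pi$. Also $\sum_{m\le x}\nu(m)\le x\Pi$ and $\nu(tm)\le\nu(t)\nu(m)$. It follows that
\begin{equation}\label{E:mass}
Z\ge N/3,\qquad\sum_{m\le N}\nu(m)\le3Z,\qquad \P(t\mid\bd\bk)\le\frac{3\nu(t)}{t}\quad(t\in\N).
\end{equation}

\subsection{Regular pairs}

\begin{definition}
An integer $m$ is \emph{tame} if $\omega(m)\le K$ and, for every $p\in\CP$, each residue class modulo $p$ contains at most $4^J$ divisors $s$ of $M(m)$ with $\omega(s)=J$ and $p\nmid s$. A pair $(d,m)$ is \emph{regular} if $m$ is tame, $d\mid M(m)$, and
$$
J\le\omega(m)-\omega(d)\le(\log L)^2 .
$$
\end{definition}

Regularity depends only on $d$ and $M(m)$, and it implies that $d\in\CD$ and $\pi(m,d)\le\lambda^{-J}$. The next lemma says that a congruence, or a restriction to a few primes, is unlikely to be met.

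\begin{lemma}\label{L:anti}
Let $m$ be tame. In the sums below, $d$ ranges over the integers for which $(d,m)$ is regular, and $s:=M(m)/d$.
\begin{enumerate}
\item For $p\in\CP$ and $r\in\Z$, the sum of $\pi(m,d)$ over those $d$ with $p\nmid s$ and $s\equiv r\pmod p$ is at most $4^J\lambda^{-J}$.
\item For $t\mid M(m)$, the sum of $\pi(m,d)$ over those $d$ with $s\mid t$ is at most $\omega(t)^J\lambda^{-J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each $s$ as $s_1s_2$ with $\omega(s_1)=J$. Then $\pi(m,d)=\lambda^{-J}\pi(m,M(m)/s_2)$. Given $s_2$, there are at most $4^J$ choices of $s_1$ in the first case, and at most $\omega(t)^J$ in the second. Now sum over $s_2$.
\end{proof}

\begin{lemma}\label{L:rare}
Let $U$ be the number of $h\in[H]$ for which $(\bd,\bd(\bk+h))$ is not regular. Then $\E U^2=o(H)$.
\end{lemma}

\begin{proof}
We first show that every way of being irregular, except having too few primes, has probability $O(L^{-10})$. By \eqref{E:shift} it suffices to consider $m=\bd\bk$.

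By \eqref{E:mass}, $\P(\omega(m)>K)\le3((1+\lambda)V)^K/K!\le L^{-10}$. Similarly, with $r:=\lceil(\log L)^2\rceil$ we have $\P(\omega(\bk)\ge r)\le V^r/r!\le L^{-10}$.

Suppose that a class modulo $p$ contains more than $4^J$ divisors as in the definition of tameness. Take two of them and cancel their common factor. This gives coprime $t_1,t_2>1$ with $t_1\equiv t_2\pmod p$. The number $t_1t_2$ has at most $4^J$ divisors, so two of our divisors have the same greatest common divisor with it. Cancelling again, we get $t_3,t_4>1$ with $t_3\equiv t_4\pmod p$. The four numbers $t_i$ are pairwise coprime and prime to $p$, they divide $M(m)$, and each has at most $J$ prime factors.

We sum the last bound in \eqref{E:mass} over all such $t=t_1t_2t_3t_4$. Given $t_1$ and $t_2$, there are $O(L)$ choices of $p$. Given also $p$, $t_4$ and all but one prime factor $q$ of $t_3$, the class of $q$ modulo $p$ is fixed, so the sum of $1/q$ is at most $(2+L)/y_0$. The total is $L^{O(1)}/y_0\le L^{-10}$. These events therefore contribute $O(H^2L^{-10})$ to $\E U^2$.

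It remains to treat the events $E_h$ that fewer than $J$ primes of $\CP$ divide $\bk+h$ without dividing $\bd$. Fix $\bd=d$ and distinct $h,h'\in[H]$. Fix also the products $t,t'$ of the primes in question for $\bk+h$ and $\bk+h'$. Then $\bk$ lies in one class modulo $tt'$. It also avoids two distinct classes modulo each $p\in\CP$ with $p\nmid dtt'$. The primes dividing $dtt'$ contribute $o(1)$ to $V$, and $Y^{2J}=N^{o(1)}$. So Brun's upper bound sieve \cite[Theorem~2.2]{HRi} bounds the probability by $O(e^{-2V}/tt')$. Summing over $t$ and $t'$ gives
$$
\P(E_h\cap E_{h'})\ll(1+V)^{2J}e^{-2V}=L^{-2\theta+o(1)}.
$$
In the same way $\P(E_h)\le L^{-\theta+o(1)}$. Finally, $H^2L^{-2\theta+o(1)}+HL^{-\theta+o(1)}=o(H)$.
\end{proof}

\subsection{Correlations and their matrix}
Fix unit vectors $a(1),\ldots,a(N)$. Let $\chi(d,k)$ be $1$ if $(d,dk)$ is regular, and $0$ otherwise. For $u,v\colon\N\to\U$ and $h\in[H]$, define
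$$
\Gamma_h(u,v):=\E\,\chi(\bd,\bk+h)\,\chi(\bd,\bk)\,u(\bk+h)\,\overline{v(\bk)}\,\big\langle a(\bd(\bk+h)),a(\bd\bk)\big\rangle .
$$

\begin{proposition}\label{P:reduction}
Fix $c>0$, and let $N$ be large. Let $w,v\colon\N\to\U$ satisfy $|\E\,w(\bk)\overline{v(\bk)}|\ge c$. Suppose that for every choice of $a$ and every $h\in[H]$,
\begin{equation}\label{E:hyp}
|\Gamma_h(w,v)|,\ |\Gamma_h(v,w)|,\ |\Gamma_h(v,v)|\le L^{-3}.
\end{equation}
Then $D_w(N)\ge c\sqrt H/3$.
\end{proposition}

\begin{proof}
Put $S_w:=\sum_{h\in[H]}w(\bk+h)\,a(\bd(\bk+h))$. Let $S_w^*$ be the same sum with the factor $\chi(\bd,\bk+h)$ inserted, and define $S_v^*$ likewise. Expand the inner products, and use \eqref{E:shift} and Lemma~\ref{L:rare}. Since $H^2L^{-3}=o(H)$, we get
$$
\E\langle S_w^*,S_v^*\rangle=H\,\E\,w(\bk)\overline{v(\bk)}+o(H),\qquad \E\norm{S_v^*}^2\le H+o(H).
$$
By Cauchy--Schwarz, $\E\norm{S_w^*}^2\ge(c^2-o(1))H$. Since $\norm{S_w-S_w^*}\le U$, Lemma~\ref{L:rare} gives the same lower bound for $\E\norm{S_w}^2$. But $S_w$ is the difference of two of the sums in the definition of $D_w(N)$.
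\end{proof}

Let $T=T_h(u,v)$ be the following $N\times N$ matrix. For $d\in\CD$ and $m=dk\le N/2$, its entry in row $m'=m+hd$ and column $m$ is
\begin{equation}\label{E:T}
T(m',m):=\chi(d,k+h)\,\chi(d,k)\sqrt{\pi(m',d)\,\pi(m,d)}\ u(k+h)\,\overline{v(k)} .
\end{equation}
All other entries are zero. The matrix does not depend on $a$, and
\begin{equation}\label{E:form}
\Gamma_h(u,v)=\frac1Z\sum_{m',m}T(m',m)\,\big\langle\sqrt{\nu(m')}\,a(m'),\sqrt{\nu(m)}\,a(m)\big\rangle .
\end{equation}
Norm bounds for a matrix remain valid for Hilbert-valued vectors, as one sees coordinate by coordinate. So \eqref{E:mass} gives
\begin{equation}\label{E:norm}
|\Gamma_h(u,v)|\le3\norm{T}.
\end{equation}
Since $\sum_d\pi(m,d)=1$, Cauchy--Schwarz also shows that every submatrix of $T$ has norm at most $1$.

\section{Proof of the main result for structured weights}

In this section $\theta=\frac12-3\eps$, the polynomial $P$ is as in Theorem~\ref{T:poly}, and $l:=\deg P$. Fix $0<\eta\le1/4$. We assume throughout that
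\begin{equation}\label{E:admissible}
\alpha\text{ has a continued fraction convergent with denominator } q\in[N^\eta,N^{1/4}].
\end{equation}
This holds for infinitely many $N$, namely for $N=q^4$. If $\alpha$ is not a Liouville number, then consecutive denominators satisfy $q_{n+1}\le q_n^{O(1)}$. In that case \eqref{E:admissible} holds for all large $N$, provided that $\eta$ is small enough.

\subsection{Exponential sums}

\begin{lemma}\label{L:weyl}
There is $c=c(l,\eta)>0$ with the following property. Let $\Psi$ be a real polynomial of degree $g\in[l]$ with leading coefficient $A\alpha$, where $A\in\Z$ and $1\le|A|\le N^{\eta/2}$. Then $\sum_{n\in I}e(\Psi(n))\ll N^{1-c}$ for every interval $I$ of length at most $N$.
\end{lemma}

\begin{proof}
We have $\norm{r\alpha}_\T\ge1/2q$ for $0<|r|<q$. This settles the case $g=1$. Let $g\ge2$. We may assume that $I$ has length $x\ge N^{1/2}$. By Dirichlet's theorem there are coprime $a',q'$ with $1\le q'\le4q$ and $|q'A\alpha-a'|\le1/4q$. Then $q'|A|\ge q$, so $N^{\eta/2}\le q'\le4x^{1/2}$. Weyl's inequality \cite[Lemma~2.4]{V} bounds the sum by $x^{1+o(1)}(1/q'+1/x+q'/x^g)^{2^{1-g}}$, which suffices.
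\end{proof}

The main estimate is the following.

\begin{proposition}\label{P:phase}
Let $b,b'$ be integers, not both zero, with $|b|,|b'|\le L^4$. Let $u(k):=e(bP(k))$, $v(k):=e(b'P(k))$ and $h\in[H]$. Then $|\Gamma_h(u,v)|\le L^{-9}$.
\end{proposition}

Here $u(k+h)\overline{v(k)}=e(\psi(k))$, where $\psi(k):=bP(k+h)-b'P(k)$. The polynomial $\psi$ has degree $g\in\{l-1,l\}$, so $g\ge1$. Its leading coefficient is $\gamma\alpha$ for a non-zero integer $\gamma=L^{O(1)}$. Indeed, $\gamma=b-b'$ if $b\ne b'$, and $\gamma=blh$ otherwise.

\subsection{Closed walks}
Put
$$
W:=\lceil L^{20}Y^K\rceil,\qquad j:=\lceil\log W\rceil=L^{\theta+2\eps+o(1)} .
$$
Note that $j\ge K$ and $2jK+1\le L$. For $x\in\Z$, let $T_x$ be the submatrix of $T=T_h(u,v)$ with rows and columns in $(x,x+W]$.

A \emph{shape} is a tuple $\vec d=(d_1,\ldots,d_{2j})\in\CD^{2j}$ with $\sum_i(-1)^id_i=0$. Together with a starting point $m$, it defines the closed walk
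$$
m_0:=m,\qquad m_i:=m_{i-1}+(-1)^{i-1}hd_i\quad(i\in[2j]).
$$
The walk is \emph{allowed} if $1\le m_i\le N/2$ for all even $i$, and all the pairs $(d_i,m_{i-1})$ and $(d_i,m_i)$ are regular. Such a walk contributes $F(m)\,e(\Psi(m))$ to the trace of $(T^*T)^j$, where
\begin{equation}\label{E:weight}
F(m):=\prod_{i=1}^{2j}\pi(m_{i-1},d_i)=\prod_{i=1}^{2j}\pi(m_i,d_i),\qquad
\Psi(m):=\sum_{i=1}^{2j}(-1)^{i-1}\psi\Big(\frac{\min(m_{i-1},m_i)}{d_i}\Big).
\end{equation}
The two products agree because the walk is closed. Let $G(\vec d\,)$ be the sum of $F(m)\,e(\Psi(m))$ over the allowed walks of shape $\vec d$.

The number of $x$ for which a walk lies in $(x,x+W]$ is at most $W$, and it depends only on the shape. Therefore
\begin{equation}\label{E:trace}
\sum_{x\in\Z}\norm{T_x}^{2j}\le\sum_{x\in\Z}\operatorname{tr}(T_x^*T_x)^j\le W\sum_{\vec d}|G(\vec d\,)| .
\end{equation}
For a fixed shape, $\Psi$ is a polynomial in $m$ of degree at most $g$. We call the shape \emph{resonant} if the coefficient of $m^g$ vanishes, that is, if
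\begin{equation}\label{E:resonant}
\sum_{i=1}^{2j}\frac{(-1)^i}{d_i^{\,g}}=0 .
\end{equation}

\begin{lemma}\label{L:nonres}
The sum of $|G(\vec d\,)|$ over the non-resonant shapes is at most $NL^{-48j}$.
\end{lemma}

\begin{proof}
Fix a non-resonant shape. Write $m_i=m+n_i$, and let $Q$ be the least common multiple of the $d_i$. The size conditions restrict $m$ to an interval in $[N]$. The conditions $d_i\mid m_i$ are either inconsistent or restrict $m$ to one class modulo $Q$. Let $I$ be the resulting progression. On $I$, we set $F(m):=0$ when one of the pairs is irregular.

Let $\mathcal E$ be the set of residue classes $-n_i\bmod p$, with $i\in[2j]$, $p\in\CP$ and $p\nmid Q$. Let $E(m)$ be the set of classes in $\mathcal E$ that contain $m$. For $m\in I$, the set $E(m)$ determines every $M(m_i)$. Hence $F(m)=\Phi(E(m))$ for some function $\Phi$ from the subsets of $\mathcal E$ to $[0,1]$. By inclusion--exclusion,
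$$
\Phi(E)=\sum_{B\subset E}\widehat\Phi(B),\qquad\text{with}\quad|\widehat\Phi(B)|\le2^{|B|}.
$$
We truncate this sum to $|B|<R$, where $R:=\lceil60jK\log L\rceil$. There is no error if $|E|<R$. Otherwise the error is at most
$$
1+\sum_{r<R}2^r\binom{|E|}r\le1+\binom{|E|}R\sum_{r<R}2^r\binom Rr\le3^R\binom{|E|}R .
$$

For $|B|\le R$, the condition $B\subset E(m)$ is either inconsistent or restricts $m\in I$ to one class modulo $Q'$. Here $Q'$ is $Q$ times the product of the moduli in $B$. By the choice of $\theta$,
\begin{equation}\label{E:budget}
\log Q'\le(2jK+R)\log Y=L^{2\theta+4\eps+o(1)}=L^{1-2\eps+o(1)} .
\end{equation}
So this class has at most $2N/Q'$ elements in $[N]$. The reciprocals of the moduli in $\mathcal E$ sum to at most $2jV$. The total truncation error is therefore at most
$$
\frac{2N}Q\cdot\frac{(6jV)^R}{R!}\le\frac{2N}Q\,e^{-R}.
$$
A given $Q$ has at most $2jK$ prime factors, so it arises from at most $(2jK+1)^{2jK}\le L^{2jK}$ shapes. Also $\sum_Q1/Q\le e^V\le L$. Summed over all shapes, the truncation errors are thus at most $2NL^{-57jK}$.

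Each remaining term is $\widehat\Phi(B)$ times a sum of $e(\Psi(m))$ over a progression $m=m^*+Q'n$. As a polynomial in $n$, the phase has degree $g$ and leading coefficient $A\alpha$, where
$$
A=\gamma\sum_i(-1)^{i-1}(Q'/d_i)^g .
$$
This is a non-zero integer, and $|A|\le N^{o(1)}$ by \eqref{E:budget}. By Lemma~\ref{L:weyl}, the sum is $O(N^{1-c})$. There are at most $Y^{2jK}$ shapes, and $\sum_{|B|<R}|\widehat\Phi(B)|\le(4jY+1)^R$ for each of them. Both bounds are $N^{o(1)}$, by \eqref{E:budget} again. Since $L^{j}=N^{o(1)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:res}
The sum of $|G(\vec d\,)|$ over the resonant shapes is at most $NL^{-48j}$.
\end{lemma}

\begin{proof}
Fix the starting point $m$. We show that the allowed resonant walks from $m$ have total weight $F$ at most $L^{-48j}$. We say that step $i$ has
\begin{itemize}
\item \emph{type I} if $i\ge2$ and $d_{i-1}\mid d_i$;
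\item \emph{type II} if some prime $p\mid d_i$ does not divide the denominator of $\sum_{r\le i}(-1)^rd_r^{-g}$;
\item \emph{type III} if some prime $p\nmid d_i$ divides both $m_{i-1}$ and some $d_r$ with $r>i$.
\end{itemize}

Let $1\le i<2j$, and suppose that step $i+1$ does not have type I. Choose a prime $p$ with $p\mid d_i$ and $p\nmid d_{i+1}$. Then $p\mid m_i$. If $p$ divides some $d_r$ with $r>i+1$, then step $i+1$ has type III. If not, then \eqref{E:resonant} shows that step $i$ has type II. So an allowed resonant walk has at least $(2j-1)/3\ge j/2$ steps of one of the three types.

The first product in \eqref{E:weight} is the probability of the walk under the following process. Start at $m_0=m$, and choose $d_1,d_2,\ldots$ in turn with probabilities $\pi(m_{i-1},d_i)$. Discard the walk as soon as an irregular pair appears. We claim that, given the earlier steps, step $i$ survives and has type I or II with probability at most $L^{-98}$. Write $M:=M(m_{i-1})$ and $s:=M/d_i$.

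For type I, the number $s$ divides $M/d_{i-1}$, which has at most $(\log L)^2$ prime factors. By Lemma~\ref{L:anti}(2), the probability is at most $(\log L)^{2J}\lambda^{-J}$.

For type II, there are at most $K$ choices of the prime $p\mid M$. The $d_r$ are squarefree, so multiplication by $p^g$ gives a congruence between $p$-integral rationals:
$$
(-1)^i(d_i/p)^{-g}\equiv-p^g\sum_{r<i}(-1)^rd_r^{-g}\pmod p .
$$
The right side is determined by the earlier steps. So $d_i/p$ lies in one of at most $l$ classes modulo $p$. The same then holds for $s=(M/p)/(d_i/p)$, which is prime to $p$. By Lemma~\ref{L:anti}(1), the probability is at most $Kl\,4^J\lambda^{-J}$. This proves the claim.

For type III we use the second product in \eqref{E:weight}. Start at $m_{2j}=m$, and choose $d_{2j},d_{2j-1},\ldots$ in turn with probabilities $\pi(m_i,d_i)$, again discarding irregular walks. Given the steps after $i$, there are at most $2jK$ choices of $p$. We have $m_i\equiv(-1)^{i-1}hd_i\pmod p$ and $p\nmid hd_i$. Hence $p\nmid m_i$, and the class of $M(m_i)/d_i$ modulo $p$ is determined. By Lemma~\ref{L:anti}(1), the probability is at most $2jK\,4^J\lambda^{-J}\le L^{-98}$.

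There are three types and at most $4^j$ sets of steps. By successive conditioning, the total weight is at most $3\cdot4^j(L^{-98})^{j/2}\le L^{-48j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:phase}]
The entry \eqref{E:T} belongs to exactly $W-hd=W(1+O(L^{-18}))$ of the matrices $T_x$. The absolute values of the terms in \eqref{E:form} sum to at most $Z$. Therefore
$$
|\Gamma_h(u,v)|\le\frac1{WZ}\sum_{x\in\Z}\norm{T_x}\,\nu_x+O(L^{-18}),
$$
where $\nu_x$ is the sum of $\nu(m)$ over the tame $m\in(x,x+W]\cap[N]$. We have $\sum_x\nu_x\le3WZ$ by \eqref{E:mass}. So the $x$ with $\norm{T_x}\le L^{-10}$ contribute at most $3L^{-10}$.

By \eqref{E:trace} and Lemmas~\ref{L:nonres} and~\ref{L:res}, the number of other $x$ is at most $2WNL^{-28j}\le NL^{-27j}$, since $W\le e^j$. For these we use $\norm{T_x}\le1$ and $\nu_x\le W(1+\lambda)^K\le WL^j$. Their contribution is at most $3L^{-26j}$.
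\end{proof}

\subsection{Proof of Theorem~\ref{T:poly}}
Choose a fixed $b\ne0$ with $\widehat\phi(b)\ne0$, and put $v(k):=e(bP(k))$. Lemma~\ref{L:weyl} and the inequalities of Erd\H{o}s--Tur\'an and Koksma \cite[Chapter~2]{KN} give a constant $c'>0$ such that
\begin{equation}\label{E:koksma}
\E\,\xi(P(\bk))=\int_\T\xi+O\big(N^{-c'}\operatorname{var}(\xi)\big)
\end{equation}
for every function $\xi$ on $\T$ of finite total variation $\operatorname{var}(\xi)$. In particular $\E\,w(\bk)\overline{v(\bk)}=\widehat\phi(b)+o(1)$.

Let $\phi_B$ be the Fej\'er mean of $\phi$ of degree $B:=\lfloor L^4\rfloor$. Its coefficients are bounded by $1$, its variation is at most that of $\phi$, and $\int|\phi-\phi_B|\ll(\log B)/B$. By \eqref{E:koksma} and \eqref{E:shift}, replacing $w$ with $\phi_B\circ P$ changes $\Gamma_h(w,v)$ and $\Gamma_h(v,w)$ by $o(L^{-3})$. After this replacement, Proposition~\ref{P:phase} bounds both by $(2B+1)L^{-9}$. It also bounds $\Gamma_h(v,v)$.

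So \eqref{E:hyp} holds, and Proposition~\ref{P:reduction} gives $D_w(N)\gg\sqrt H\gg L^{1/2-4\eps}$ for all large $N$ satisfying \eqref{E:admissible}. Since $\eps$ is arbitrary, the theorem follows. \qed

\section{Proof of the main results for random weights}

\subsection{Proof of Theorem~\ref{T:random}}
We use the matrix Bernstein inequality \cite[Theorem~1.6]{Tr}. Let $B_k$ be independent $N\times N$ random matrices with mean zero and $\norm{B_k}\le R$. Suppose that $\sum_k\E B_kB_k^*$ and $\sum_k\E B_k^*B_k$ have norm at most $\sigma^2$. Then
\begin{equation}\label{E:bernstein}
\P\Big(\Big\Vert\sum_kB_k\Big\Vert\ge t\Big)\le2N\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).
\end{equation}

Take $\theta=1-3\eps$, $w(k):=X_k$ and $v(k):=(X_k-\E X_k)/2$. The variable $w(k)\overline{v(k)}$ has mean $\operatorname{Var}(X_k)/2$. By the strong law of large numbers, almost surely the first hypothesis of Proposition~\ref{P:reduction} holds for all large $N$, with $c=\inf_k\operatorname{Var}(X_k)/4$.

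Fix $h\in[H]$ and one of the pairs $(w,v)$, $(v,w)$, $(v,v)$. The corresponding matrix is $T=\sum_k\zeta_kA_k$. Here $\zeta_k$ is the product of the two weights in \eqref{E:T}, so it has mean zero, lies in $\U$, and depends only on $X_k$ and $X_{k+h}$. The matrix $A_k$ is deterministic and consists of the remaining factors in \eqref{E:T}, for this $k$ and all $d$.

Each row and column of $A_k$ has at most one non-zero entry, so $\norm{A_k}\le\lambda^{-J}$. The matrix $\sum_kA_k^*A_k$ is diagonal. Its entry at $m$ is a sum of terms $\pi(m,d)\,\pi(m+hd,d)$ over distinct $d$ with $(d,m+hd)$ regular, so it is at most $\lambda^{-J}$. The same holds for $\sum_kA_kA_k^*$.

As in \cite[Section~5.1]{F}, we split the indices $k$ by the parity of $\lfloor k/h\rfloor$. Within each class the $\zeta_k$ are independent. Apply \eqref{E:bernstein} to each class, with $R=\sigma^2=L^{-100}$ and $t=L^{-4}$. This gives $\norm T\le2L^{-4}$, except with probability at most $4N\exp(-L^{90})$.

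These probabilities are summable over $h$, $N$ and the three pairs. By the Borel--Cantelli lemma and \eqref{E:norm}, almost surely \eqref{E:hyp} holds for all large $N$ and all $a$. Proposition~\ref{P:reduction} gives $D_X(N)\gg L^{1-4\eps}$. Now let $\eps\to0$ along a sequence. \qed

\subsection{Proof of Proposition~\ref{P:upper}}
We construct a completely multiplicative $f\colon\N\to\{-1,1\}$ by the familiar device of correcting the partial sums $\Sigma(n):=\sum_{k\le n}X_kf(k)$ at the primes. Take $n_0$ large and set $f(p):=1$ for $p\le n_0$. Put
$$
t_i:=(\log n_i)^{A+1},\qquad n_{i+1}:=n_i+\lceil100(\log n_i)^{2A+1}\rceil .
$$
The block $(n_i,n_{i+1}]$ contains at least $90t_i$ primes. The values of $f$ on its composite numbers are determined by the primes up to $n_i$. Let $C_i$ be the sum of $X_kf(k)$ over these composites. Go through the primes of the block in order. Choose each $f(p)$ so that $X_pf(p)$ has sign opposite to that of $\Sigma(n_i)+C_i$ plus the prime terms already chosen in the block (either sign will do if this is zero).

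On the composites of the block, $f$ depends only on $X_1,\ldots,X_{n_i}$. By Hoeffding's inequality, a given partial sum over these composites exceeds $30t_i$ in modulus with probability $O(n_i^{-4})$. So almost surely this happens in only finitely many blocks. In all later blocks,
$$
|\Sigma(n_{i+1})|\le\max(1,\ |\Sigma(n_i)|-60t_i).
$$
Hence eventually $|\Sigma(n_i)|\le1$, and $\Sigma(n)=O(t_i)$ throughout the block. Take $a=f$. \qed

\subsection{Proof of Theorem~\ref{T:threshold}}
Let $S:=\{k\colon X_k=1\}$.

\subsubsection*{Above the threshold}
Assume \eqref{E:threshold}. If $\sum_k\rho_k^l=\infty$ for every $l$, then $X$ is almost surely good by \cite[Theorem~1.8]{F}. So we may assume that $\rho_k\le k^{-1/l}$ for some $l$ and all large $k$.

Let $\CM$ be the compact group of completely multiplicative functions $\N\to\S$. By \cite[Proposition~2.5]{F}, it suffices to show that almost surely every probability measure $\mu$ on $\CM$ satisfies
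\begin{equation}\label{E:criterion}
\sup_n\int_\CM\Big|\sum_{k\le n}X_kf(k)\Big|^2\,d\mu(f)=\infty .
\end{equation}

Fix $j\ge8$, and fix $A$ large in terms of $j$ and $l$. Maximising $k\rho_k$ over suitable initial segments, we find arbitrarily large $N$ such that
$$
R:=N\rho_N\ge e^{A\Lambda(N)}\qquad\text{and}\qquad\rho_N\le\rho_k\le2\rho_N\quad\text{for } N/2<k\le N .
$$
Put $y:=R^{1/2}$ and $\sigma:=R^{-3/A^2}$. For $N\ge4$ and $2\le y\le N$, there are at least $N^{1-\log\log N/\log y}$ integers in $[N]$ that are $y$-smooth \cite[Theorem~2.1]{KP}. In our case this number is at least $NR^{-2/A^2}$. Multiplying by powers of $2$, and using $\log N=R^{o(1)}$, we get at least $\sigma N$ smooth integers in $(N/2,N]$.

Cut $(N/2,N]$ into blocks of length $B:=\lceil1/\rho_N\rceil$, the last of which may be shorter. At least $\sigma R/4$ blocks contain $\sigma B/2$ or more smooth numbers. Moreover $\sigma B\ge N^{1/l-3/A^2}\ge4j$.

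On $(N/2,N]$, generate $S$ in two stages. First choose a set $S'$ with probabilities $2\rho_k$, and then keep each of its elements with probability $1/2$. Each of the above blocks contains exactly $j$ elements of $S'$, all of them smooth, with probability $\gg_j\sigma^j$. These events are independent, and $\sigma^{j+1}R\ge R^{3/4}$. So with probability $1-o(1)$ there are $r:=\lceil R^{2/3}\rceil$ such blocks.

Fix $S'$ and these blocks, and let $Z_i(f)$ be the sum of $X_kf(k)$ over the $i$th of them. For a fixed $f\in\CM$, the $Z_i(f)$ are independent, are bounded by $j$, and have variance $j/4$. By Hoeffding's inequality,
$$
\P\Big(\frac1r\sum_{i\le r}|Z_i(f)|^2<\frac j8\Big)\le\exp\Big(-\frac r{32j^2}\Big).
$$
Only the values $f(p)$ with $p\le y$ matter. Rounding them to roots of unity of order dividing $q:=\lceil5j\log N\rceil$ changes each $Z_i(f)$ by at most $1$. There are at most $q^y=e^{o(r)}$ rounded functions. So with probability $1-o(1)$, every $f\in\CM$ satisfies
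$$
\frac1r\sum_{i\le r}|Z_i(f)|^2\ge(\sqrt{j/8}-1)^2 .
$$
Each $Z_i(f)$ is a difference of two partial sums. Integrating, we see that the supremum in \eqref{E:criterion} is then at least $\frac14(\sqrt{j/8}-1)^2$ for every $\mu$. Let $N\to\infty$ and then $j\to\infty$.

\subsubsection*{Below the threshold}
Assume that $k\rho_k\le e^{A\Lambda(k)}$ for some $A\ge1$ and all large $k$. Put $R(n):=e^{2A\Lambda(n)}$. Markov's inequality and the Borel--Cantelli lemma, applied along powers of $2$, show that almost surely
\begin{equation}\label{E:count}
|S\cap[n]|\le R(n)\quad\text{for all large } n .
\end{equation}
List $S$ as $s_1<s_2<\cdots$; if $S$ is finite there is nothing to prove. Call $s_{i+1}$ \emph{fresh} if some prime divides it exactly once and does not divide $s_1\cdots s_i$. We show that elements which are not fresh are rare.

Condition on $s_1,\ldots,s_i$ with $i$ large. Put $n:=s_i$, $R:=R(n)$ and $y:=R^3$, and suppose that $i\le R$. At most $2R\log n$ primes divide $s_1\cdots s_i$. If $s_{i+1}=k$ is not fresh, then one of the following holds:
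\begin{itemize}
\item $k$ is divisible by one of these primes that exceeds $y$;
\item $k$ is divisible by $p^2$ for some $p>y$;
\item $k$ is $y$-smooth.
\end{itemize}

We count such $k$ in $(n,n+z]$, where $z\ge n^{2/3}$. The first two cases give at most
$$
2R\log n\,(z/y+1)+z/y+\sqrt{n+z}\le z/R
$$
values. In the third case, $k$ has a $y$-smooth divisor $t\in(\sqrt n,y\sqrt n]$, and $t\le z$. Put $\delta:=\log\log n/(4\log y)$. By Rankin's trick, the number of these $k$ is at most
$$
2z\,n^{-\delta/2}\prod_{p\le y}(1-p^{\delta-1})^{-1}
\le2z\exp\Big(-\frac{\Lambda(n)}{48A}+O\big((\log n)^{1/4}\log\log n\big)\Big).
$$
In total there are at most $zR^{-c}$ such values, where $c:=1/(100A^2)$.

The conditional probability that $s_{i+1}=k$ is $\rho_k\prod_{n<k'<k}(1-\rho_{k'})$. This is non-increasing in $k$ and is at most $R/n$. By partial summation, $s_{i+1}$ exists and is not fresh with conditional probability at most $Rn^{-1/3}+R^{-c}\le2i^{-c}$.

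Put $t_0:=\lceil2/c\rceil$. By successive conditioning, the probability that $t_0$ of the indices $i'\in[i,i+2t_0)$ have $i'\le R(s_{i'})$ and $s_{i'+1}$ not fresh is $O(i^{-2})$. By the Borel--Cantelli lemma and \eqref{E:count}, almost surely every sufficiently late run of $2t_0$ consecutive elements of $S$ contains at least $t_0$ fresh ones.

Now define $f$ by going through $S$ in order. At a fresh element, use its new prime to give $f(s_i)$ the sign opposite to the current partial sum (either sign if the sum is zero). Set $f(p):=1$ at all other primes. If the partial sum exceeds $2t_0$ in modulus at the start of a late run, then it keeps its sign during the run, and its modulus at the end is no larger. Hence the partial sums are bounded. \qed

\begin{thebibliography}{99}

\bibitem{E} P.~Erd\H{o}s, \emph{Some recent advances and current problems in number theory}, Lectures on Modern Mathematics, Vol.~III, Wiley, 1965, 196--244.

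\bibitem{F} N.~Frantzikinakis, \emph{Good weights for the Erd\H{o}s discrepancy problem}, Discrete Analysis 2020:8.

\bibitem{HRi} H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HR} H.~A.~Helfgott and M.~Radziwi\l\l, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.

\bibitem{KW} I.~Kerenidis and R.~de Wolf, \emph{Exponential lower bound for 2-query locally decodable codes via a quantum argument}, J. Comput. System Sci. \textbf{69} (2004), 395--420.

\bibitem{KP} S.~Konyagin and C.~Pomerance, \emph{On primes recognizable in deterministic polynomial time}, The Mathematics of Paul Erd\H{o}s I, Springer, 1997, 176--198.

\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Li} J.~D.~Lichtman, \emph{Improved bounds for the binary Chowla conjecture}, arXiv:2611.28392.

\bibitem{Mc} R.~McNamara, \emph{Dynamical methods for the Sarnak and Chowla conjectures}, Ph.D. thesis, UCLA, 2021.

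\bibitem{O1} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 2026.

\bibitem{O2} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, 2026.

\bibitem{Pi} C.~Pilatte, \emph{Improved bounds for the two-point logarithmic Chowla conjecture}, arXiv:2310.19357.

\bibitem{Po} C.~Pomerance, \emph{Multiplicative independence for random integers}, Analytic Number Theory, Vol.~2, Birkh\"auser, 1996, 703--711.

\bibitem{T} T.~Tao, \emph{The Erd\H{o}s discrepancy problem}, Discrete Analysis 2016:1.

\bibitem{Tr} J.~A.~Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem{V} R.~C.~Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
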